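\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\ddim}{\operatorname{ddim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Mean dimension and a sharp extension theorem]{Mean dimension and a sharp extension theorem: reduction to the minimal points}
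\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,T)$ have mean dimension less than $D/2$, and let $M$ be the closure of the union of its minimal subsystems. We show that if $M$ has zero mean dimension, then every equivariant embedding of $M$ in the shift on $([0,1]^D)^{\Z}$ extends to an embedding of $X$. For arbitrary $M$, the system $X$ embeds in this shift whenever $M$ embeds in the shift on $([0,1]^{D-1})^{\Z}$. If $M$ is finite dimensional, then $X$ embeds if and only if its set of points of period at most $2\dim M/D$ does. The bound $D/2$ is optimal. We also prove that the dynamical dimension of every system is the maximum of its mean dimension and the dynamical dimension of $M$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper a dynamical system $(X,T)$ is a compact metric space with a homeomorphism, and a subsystem is a nonempty closed invariant set. For $D\geq0$ we write $\cS_D$ for the shift $\sigma$ on $([0,1]^D)^{\Z}$, so that $\cS_0$ is a point. The continuous equivariant maps $X\to\cS_D$ are the maps
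\[
I_f(x)=(f(T^nx))_{n\in\Z},\qquad f\in C(X,[0,1]^D).
\]
The injective ones are called embeddings. Our subject is the following question.

\begin{problem}\label{problem}
Give conditions on $(X,T)$ that are necessary and sufficient for it to embed in $\cS_D$.
\end{problem}

Much is known about sufficient conditions. Jaworski \cite{J74} embedded every aperiodic finite dimensional system in $\cS_1$. Lindenstrauss and Weiss \cite{LW} showed that Gromov's mean dimension \cite{G} obstructs embedding, and Lindenstrauss \cite{L99} embedded infinite minimal systems with $\mdim(X,T)<D/36$ in $\cS_D$. The optimal hypothesis $\mdim(X,T)<D/2$ was reached by Gutman and Tsukamoto for extensions of aperiodic subshifts \cite{GT14} and for minimal systems \cite{GT20}, and by Gutman, Qiao and Tsukamoto for systems with the marker property \cite{GQT}. Let $P_N$ be the closed set of points of period at most $N$, with $P_0=\emptyset$. Lindenstrauss and Tsukamoto \cite{LT14} proposed the following.

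\begin{conjecture}\label{conj}
If $\mdim(X,T)<D/2$ and $\sup_{N\geq1}\dim P_N/N<D/2$, then $(X,T)$ embeds in $\cS_D$.
\end{conjecture}

Gutman proved this when $X$ is finite dimensional \cite{Gut15} (see \cite{GLM} for other groups), and when the non-wandering set is finite dimensional and the periodic points form a closed set \cite{Gut17}. Dranishnikov and Levin \cite{DL} disproved it in general by means of an aperiodic isometry. Meyerovitch \cite{Mey} then introduced the dynamical dimension, which we denote by $\ddim(X,T)$ and recall in Section \ref{sec:prelim}. It is at least the mean dimension, and it is at most $D$ for subsystems of $\cS_D$. Shi \cite[Theorem 1.1]{Shi} proved the corresponding embedding theorem.

\begin{theorem}[Shi]\label{thm:shi}
If $\ddim(X,T)<D/2$, then the maps $f$ for which $I_f$ is an embedding form a dense $G_\delta$ subset of $C(X,[0,1]^D)$.
\end{theorem}

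These hypotheses are not necessary, and nothing is asserted in the range $D/2\leq\ddim(X,T)\leq D$. For $D=1$ that range already contains every subsystem of $\cS_1$ with an arc of fixed points. The embedding theorems of Krieger for subshifts \cite{Kri} and of Bebutov and Kakutani for flows \cite{Kak} have a different form. They do not ask that the periodic points, or the fixed points, be small. They only ask that these points embed. We prove a theorem of this form for $\cS_D$. The example of Dranishnikov and Levin shows that periodic points cannot suffice in general. Their place is taken by the \emph{minimal centre} $M=M(X)$, the closure of the union of all minimal subsystems of $X$.

For a closed invariant set $A\subset X$ put
\[
\ddim(X\setminus A)=\sup\{\ddim(Z,T)\mid Z\text{ is a subsystem with }Z\cap A=\emptyset\},
\]
where $\sup\emptyset=0$. Every subsystem meets $M$, so $\ddim(X\setminus M)=0$. For a continuous map $\varphi:A\to[0,1]^D$ let $C_\varphi$ be the complete metric space of its continuous extensions $X\to[0,1]^D$. Here is the main theorem.

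\begin{theorem}\label{thm:main}
Let $D\geq1$, and let $A\subset X$ be closed and invariant. Assume that $\mdim(X,T)<D/2$ and $\ddim(X\setminus A)<D/2$. Let $\varphi:A\to[0,1]^D$ be continuous. Then $I_f$ is injective on $X\setminus A$ for all $f$ in a comeagre subset of $C_\varphi$.

Assume in addition that $I_\varphi$ is an embedding of $A$ and that one of the following holds:
\begin{enumerate}
\item[(a)] $A=P_N$ for some $N$;
\item[(b)] $A=M$ and $\mdim(M,T)=0$;
\item[(c)] the last coordinate of $\varphi$ is identically zero.
\end{enumerate}
Then $I_f$ is an embedding of $X$ for all $f$ in a comeagre subset of $C_\varphi$.
\end{theorem}

The case $A=\emptyset$ is Theorem \ref{thm:shi}. We do not reprove that theorem; we apply it to an auxiliary shift. The point of Theorem \ref{thm:main} is that no bound is imposed on the dynamical dimension of $A$ or of $X$. The choice $A=M$ leaves mean dimension as the only hypothesis on $X$.

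\begin{corollary}\label{cor:centre}
Let $\mdim(X,T)<D/2$.
\begin{enumerate}
\item If $\mdim(M,T)=0$, then $X$ embeds in $\cS_D$ if and only if $M$ does.
\item If $M$ embeds in $\cS_{D-1}$, then $X$ embeds in $\cS_D$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\ddim(X\setminus M)=0$, these are cases (b) and (c) of Theorem \ref{thm:main} with $A=M$.
\end{proof}

Finite topological entropy implies zero mean dimension \cite{LW}. Hence for every $D\geq1$, a system of finite entropy embeds in $\cS_D$ exactly when its minimal centre does. The method also shows where the two dimensions can differ.

\begin{theorem}\label{thm:formula}
For every dynamical system,
\[
\ddim(X,T)=\max\{\mdim(X,T),\ \ddim(M,T)\}.
\]
\end{theorem}

Together the two theorems give a criterion of Krieger's type.

\begin{corollary}\label{cor:periodic}
Let $\mdim(X,T)<D/2$, let $M$ have finite covering dimension $d$, and put $N=\lfloor 2d/D\rfloor$. Then $X$ embeds in $\cS_D$ if and only if $P_N$ does.
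\end{corollary}

\begin{proof}
Let $Z$ be a subsystem disjoint from $P_N$. Its minimal centre lies in $M$, so it has covering dimension at most $d$. Theorem \ref{thm:formula} and Lemma \ref{lem:finite} give
\[
\ddim(Z,T)\leq\max\{\mdim(X,T),\ d/(N+1)\}<D/2 .
\]
This bound does not depend on $Z$, so case (a) of Theorem \ref{thm:main} applies. The converse is trivial.
\end{proof}

For a finite dimensional $X$ both hypotheses hold automatically. Problem \ref{problem} for $X$ is then equivalent to the same problem for a homeomorphism of finite order. Applying \cite{Gut15} to $P_N$, we also see that Conjecture \ref{conj} holds for every system with a finite dimensional minimal centre. This contains the case from \cite{Gut17} quoted above, since $M$ lies in the non-wandering set.

\begin{example}
Let $T$ be a homeomorphism of a compact surface whose points of period at most $4$ are all fixed. By Corollary \ref{cor:periodic}, $T$ embeds in $\cS_1$ if and only if its fixed point set is homeomorphic to a subset of $[0,1]$. If that set contains an arc, the dynamical dimension is at least $1$, and Theorem \ref{thm:shi} requires $D\geq3$.
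\end{example}

The bound on the mean dimension cannot be relaxed in Theorem \ref{thm:main} or in its corollaries.

\begin{proposition}\label{prop:optimal}
For every $D\geq1$ there is a system of mean dimension $D/2$ whose minimal centre is a single point and which does not embed in $\cS_D$.
\end{proposition}

Our results do not solve Problem \ref{problem} completely. They reduce it to the minimal centre when $\mdim(X,T)<D/2$, and they say nothing new about a system that equals its minimal centre and has no periodic points. Moreover, when $\mdim(M,T)>0$ the reduction loses one coordinate. We do not know whether Corollary \ref{cor:centre}(1) holds in that case.

\section{Preliminaries}\label{sec:prelim}

Covers are finite and open, and Euclidean spaces carry the maximum norm. For a cover $\cV$ let $\ord(\cV,x)=\#\{V\in\cV\mid x\in V\}-1$. Write $\cV\succ\cU$ if $\cV$ refines $\cU$, and put $\cU^N=\cU\vee T^{-1}\cU\vee\dots\vee T^{-(N-1)}\cU$. Then
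\begin{align*}
\mdim(X,T)&=\sup_{\cU}\ \lim_{N\to\infty}\frac1N\ \min_{\cV\succ\cU^N}\ \max_{x\in X}\ \ord(\cV,x),\\
\ddim(X,T)&=\sup_{\cU}\ \inf_{\cV\succ\cU}\ \sup_{\mu}\int\ord(\cV,x)\,d\mu(x),
\end{align*}
where $\mu$ runs over the invariant probability measures. Both invariants are monotone under embeddings, and $\mdim\leq\ddim$ (\cite{LW}, \cite[Proposition 3.1 and Theorem 9.1]{Mey}).

A partition of unity $\Psi=(\psi_a)$ is always finite and has no zero members. It is \emph{subordinate} to $\cU$ if each closed support lies in a member of $\cU$. We put
\[
\kappa_\Psi(x)=\#\{a\mid x\in\supp\psi_a\}-1 .
\]
This function is upper semicontinuous, and the point $\Psi(x)$ lies in a face of dimension $\kappa_\Psi(x)$ of the standard simplex.

\begin{lemma}\label{lem:partition}
(1) Let $Z\subset X$ be closed, let $\cU$ be a cover of $X$, and let $\cV$ be a cover of $Z$ refining $\cU$. There is a partition of unity $\Psi$ on $X$, subordinate to $\cU$, with $\kappa_\Psi\leq\ord(\cV,\cdot)$ on $Z$.

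(2) Let $\kappa$ be bounded and upper semicontinuous, and let $O\subset X$ be open. Suppose that $\int\kappa\,d\mu<\rho$ for every invariant $\mu$ with $\mu(O)=0$. Then there is $\ell_0\geq1$ such that $\sum_{j=0}^{\ell_0-1}\kappa(T^jx)<\rho\ell_0$ whenever $T^jx\notin O$ for $0\leq j<\ell_0$.
\end{lemma}

\begin{proof}
(1) Write each $V\in\cV$ as the trace on $Z$ of an open subset of a member of $\cU$. Add the sets $U\setminus Z$ for $U\in\cU$. Take a partition of unity with one function supported in each member of the resulting cover of $X$, and discard the zero functions.

(2) Otherwise there are arbitrarily long orbit segments avoiding $O$ on which $\kappa$ has average at least $\rho$. A limit $\mu$ of their empirical measures is invariant and has $\mu(O)=0$. By semicontinuity $\int\kappa\,d\mu\geq\rho$, a contradiction.
\end{proof}

For an integer $m\geq1$ let $\Lambda_m=\{0,1/m,\dots,1\}$, and let $\Gamma_m$ be the set of midpoints of consecutive elements of $\Lambda_m$. For a vector $v$ with any finite number of coordinates put
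\[
h_m(v)=\#\{i\mid v_i\in\Gamma_m\},\qquad \nu_m(v)=\#\{i\mid v_i\notin\Lambda_m\}.
\]
The function $h_m$ is upper semicontinuous and $\nu_m$ is lower semicontinuous. General position makes $h_m$ small, and rounding converts a bound on $h_m$ into a bound on $\nu_m$.

\begin{lemma}\label{lem:gp}
(1) Let $Q\subset\R^k$, and let $p:Q\to\R^n$ and $c:Q\to(0,\infty)$ be locally Lipschitz. For almost every $v\in\R^n$ we have $h_m(p(t)+c(t)v)\leq k$ for all $t\in Q$.

(2) Let $K$ be compact and let $p:K\to\R^n$ be continuous with $h_m\circ p\leq b$. There is a continuous $s:\R\to[0,1]$ such that
\[
|s(t)-t'|\leq|t-t'|+1/m\qquad(t\in\R,\ t'\in[0,1]),
\]
and such that $\nu_m(s(p(x)))\leq b$ for all $x\in K$, where $s$ acts on each coordinate.
\end{lemma}

\begin{proof}
(1) Fix a set $S$ of $k+1$ coordinates and $\gamma\in\Gamma_m^S$. If $p(t)+c(t)v$ equals $\gamma$ on $S$, then $v|_S=(\gamma-p(t)|_S)/c(t)$. Thus $v|_S$ lies in a locally Lipschitz image of $Q$, which is a null subset of $\R^{k+1}$. There are finitely many pairs $(S,\gamma)$.

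(2) By compactness there is $0<\eta<1/(2m)$ such that each $p(x)$ has at most $b$ coordinates within $\eta$ of $\Gamma_m$. Let $s(t)$ be the nearest point of $\Lambda_m$ when $\dist(t,\Gamma_m)\geq\eta$, and interpolate linearly on the remaining intervals.
\end{proof}

Apply part (1) to each face of a simplex. For any partition of unity $\Psi$ and any vectors $u_a\in\R^n$, we find that almost every $v\in\R^n$ satisfies
\begin{equation}\label{eq:gp}
h_m\Bigl(\sum_a\psi_a(x)u_a+v\Bigr)\leq\kappa_\Psi(x)\qquad(x\in X).
\end{equation}
We index the entries of $(\R^q)^N$ by $0,\dots,N-1$.

\begin{lemma}\label{lem:block}
Let $Z$ be a subsystem with $\mdim(Z,T)<\rho$, let $g:X\to[0,1]^q$ be continuous, and let $m\geq1$. For every large $N$ there is a continuous $G:X\to(\R^q)^N$ such that
\[
\norm{G(x)_r-g(T^rx)}<1/m\quad(x\in X,\ 0\leq r<N),
\]
and $h_m(G(x))\leq\rho N$ for all $x\in Z$.
\end{lemma}

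\begin{proof}
Choose a cover $\cU$ on whose members $g$ oscillates by less than $1/(2m)$. For large $N$, Lemma \ref{lem:partition}(1) gives $\Psi$ subordinate to $\cU^N$ with $\kappa_\Psi\leq\rho N$ on $Z$. Pick $x_a\in\supp\psi_a$ and let $u_a=(g(T^rx_a))_{0\leq r<N}$. Put $G=\sum_a\psi_au_a+v$, where $\norm v<1/(2m)$ and \eqref{eq:gp} holds.
\end{proof}

The next lemma bounds the dynamical dimension from above. We write $d_X$ for the metric of $X$.

\begin{lemma}\label{lem:criterion}
Suppose that for every $\varepsilon>0$ there are $m,q\geq1$ and a continuous $\xi:X\to[0,1]^q$ such that
\begin{enumerate}
\item[(i)] $\norm{\xi(x)-\xi(y)}\leq2/m$ implies $d_X(x,y)<\varepsilon$;
\item[(ii)] $\int\nu_m\circ\xi\,d\mu\leq\rho$ for every invariant $\mu$.
\end{enumerate}
Then $\ddim(X,T)\leq\rho$.
\end{lemma}

\begin{proof}
Divide $[0,1]^q$ into cubes with vertex set $\Lambda_m^q$. A point $v$ lies in a cell of dimension $\nu_m(v)$. The open stars of the vertices of the barycentric subdivision have diameter at most $2/m$, and $v$ lies in at most $\nu_m(v)+1$ of them. Their preimages under $\xi$ form a cover $\cV$ of mesh at most $\varepsilon$ with $\ord(\cV,\cdot)\leq\nu_m\circ\xi$. For small $\varepsilon$ this cover refines any given one.
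\end{proof}

We shall apply Theorem \ref{thm:shi} to the following subsystem of $\cS_q$:
\[
\Xi(q,m,\ell,\rho)=\Bigl\{z\in([0,1]^q)^{\Z}\ \Big|\ \sum_{j=a}^{a+\ell-1}\nu_m(z_j)\leq\rho\ell\ \text{ for all }a\in\Z\Bigr\}.
\]
The idea of passing through a space of sparse sequences is Shi's \cite{Shi}. The use of disjoint thresholds in the next proof is Meyerovitch's \cite[Section 8]{Mey}.

\begin{lemma}\label{lem:model}
The system $\Xi=\Xi(q,m,\ell,\rho)$ has dynamical dimension at most $\rho$.
\end{lemma}

\begin{proof}
Given $\varepsilon$, choose $r$ and a multiple $m'$ of $m$ such that $z,z'\in\Xi$ are at distance less than $\varepsilon$ whenever $\norm{z_j-z'_j}\leq4/m'$ for $|j|\leq r$. Choose disjoint open sets $B_j\subset[0,1]\setminus\Lambda_{m'}$ for $|j|\leq r$, each consisting of one interval between every two consecutive points of $\Lambda_{m'}$. Let $s_j:[0,1]\to[0,1]$ be continuous and nondecreasing, equal to the identity on $\Lambda_{m'}$, and locally constant off $B_j$. Put $\xi(z)=(s_j(z_{j,i}))_{|j|\leq r,\,1\leq i\leq q}$.

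Since $s_j$ moves points by at most $1/m'$, condition (i) of Lemma \ref{lem:criterion} holds with $m'$. For an invariant $\mu$,
\[
\int\nu_{m'}\circ\xi\,d\mu\leq\sum_{i,j}\mu(z_{j,i}\in B_j)=\sum_{i,j}\mu(z_{0,i}\in B_j)\leq\int\nu_m(z_0)\,d\mu\leq\rho .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

An orbit needs a long time to travel from a compact subset of $X\setminus A$ to a very small neighbourhood of $A$. We use such journeys to cut the orbit into long blocks, on which mean dimension controls the number of parameters. Orbits that never make the journey lie in a subsystem disjoint from $A$, where dynamical dimension gives the same control. The main difficulty is to pass between the two descriptions without adding their costs.

The first assertion of the theorem follows from the next proposition.

\begin{proposition}\label{prop:dense}
Assume that $\mdim(X,T)<D/2$ and $\ddim(X\setminus A)<D/2$. Let $K\subset X\setminus A$ be compact and let $\varepsilon>0$. The set of $f\in C_\varphi$ such that $I_f(x)\neq I_f(y)$ for all $x,y\in K$ with $d_X(x,y)\geq\varepsilon$ is open and dense in $C_\varphi$.
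\end{proposition}

Indeed, we exhaust $X\setminus A$ by countably many compact sets, let $\varepsilon\to0$, and apply the Baire category theorem.

\subsection{A tower lemma}

The real-valued height functions below are modelled on those of Lindenstrauss \cite[Lemma 3.3]{L99}. Towers on the complement of a closed invariant set appear in Gutman's local marker property \cite{Gut17}. We need no aperiodicity assumption.

For closed sets $E,F\subset X$ and $R\geq1$, let $W(E,F,R)$ be the closed set of points $x$ such that $T^ix\in E$ and $T^{i'}x\in F$ for some $|i|,|i'|\leq R$.

\begin{lemma}\label{lem:tower}
Let $N,R\geq1$ and $L\geq4$. Let $E,F$ be closed sets with $T^jE\cap F=\emptyset$ for $|j|\leq16L$, and let $H:X\to(\R^q)^N$ be continuous. There is a continuous $g':X\to\R^q$ with the following properties.
\begin{enumerate}
\item[(i)] $g'(x)$ lies in the convex hull of the vectors $H(T^{-r}x)_r$, $0\leq r<N$.
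\item[(ii)] Let $J$ be an interval of $L$ integ, and suppose that $T^jx\in W(E,F,R)$ for all $j\in J$. Then $J$ contains disjoint intervals $[a,a+N)$, called blocks, which cover all but fewer than $54N$ elements of $J$, and on which
\[
g'(T^{a+r}x)=H(T^ax)_r\qquad(0\leq r<N).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W=W(E,F,R)$.

\emph{Step 1: two clocks.} Choose a continuous $u_0:X\to[0,1]$ equal to $1$ on $F$ and to $0$ on $\bigcup_{|j|\leq16L}T^jE$. Put
\[
u(x)=\max_{|j|\leq16L}\Bigl(1-\frac{|j|}{16L}\Bigr)u_0(T^jx).
\]
Then $u=0$ on $E$, $u=1$ on $F$, and $|u\circ T-u|\leq1/(16L)$. Let
\[
W_0=W\cap\{u\leq3/4\},\qquad W_1=W\cap\{u\geq1/4\}.
\]
Neither set contains $2R+1$ consecutive points of an orbit, because such a segment would visit both $E$ and $F$. By compactness, each $W_k$ has an open neighbourhood with the same property. Let $\beta_k:X\to[0,1]$ be continuous, equal to $1$ on $W_k$ and to $0$ outside that neighbourhood. The sum
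\[
\tau_k(x)=-\sum_{i\geq0}\ \prod_{j=0}^{i}\beta_k(T^jx)
\]
has at most $2R$ nonzero terms, so it is continuous. It satisfies $\tau_k=\beta_k\cdot(\tau_k\circ T-1)$. Hence $\tau_k(Tx)=\tau_k(x)+1$ for $x\in W_k$.

\emph{Step 2: one clock.} Put
\[
\alpha=u-\tfrac38-\tfrac12\dist(\tau_1/L,\Z),\qquad \lambda=\min\{1,\max\{0,4L\alpha\}\},
\]
and $\tau=(1-\lambda)\tau_0+\lambda\tau_1$. Then $\lambda=0$ where $u\leq3/8$, and $\lambda=1$ where $u\geq11/16$.

Take $x$ and $J$ as in (ii), and evaluate all functions at the points $T^jx$, $j\in J$. We claim that $J$ splits into at most $9$ intervals on each of which $\tau(T^jx)-j$ is constant. This is clear if $u\leq3/8$ throughout $J$ or $u\geq11/16$ throughout $J$.

Otherwise $1/4\leq u\leq3/4$ throughout $J$, since $u$ varies there by less than $1/16$. Both $\tau_0$ and $\tau_1$ then increase by $1$ at each step. So $J$ splits into at most three intervals on which $\dist(\tau_1/L,\Z)$ is monotone with steps of size $1/L$. On each of them $\alpha$ is monotone with steps larger than $1/(4L)$. Each therefore splits into an interval where $\lambda=0$, an interval where $\lambda=1$, and at most one further time. This proves the claim.

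\emph{Step 3: rounding the clock.} Let $\varrho:\R\to\R$ send $t$ to the nearest integer if $\dist(t,\Z+\frac12)\geq1/(2L)$, and interpolate linearly elsewhere. Put
\[
n(x)=\varrho\bigl((1+1/L)\tau(x)\bigr).
\]
On each of the intervals of Step 2 we have $n(T^jx)-j=\varrho(c+j/L)$ for a constant $c$. The numbers $c+j/L$ are spaced by $1/L$ and span a length at most $1-1/L$. So at most one of them is sent to a non-integer, and the others are sent, in nondecreasing order, to at most two integers. Thus $J$ splits into at most $27$ intervals, each of which is either a single time or an interval on which $n(T^jx)-j$ is a constant integer.

For $t\in\Z$ put $\widehat H(x,t)=H(T^{-r}x)_r$, where $r\in[0,N)$ is the residue of $t$ modulo $N$. Extend $\widehat H$ to real $t$ by linear interpolation, and set $g'(x)=\widehat H(x,n(x))$. Property (i) is clear. In each interval where $n(T^jx)-j$ is a constant integer, take as blocks the subintervals $[a,a+N)$ with $n(T^ax)\in N\Z$. Each of the at most $27$ intervals has fewer than $2N$ uncovered times. This gives (ii).
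\end{proof}

\subsection{Sparse approximation}

The order of the quantifiers in the next proposition is essential: $\ell$ does not depend on $R$.

\begin{proposition}\label{prop:sparse}
Let $\rho>\mdim(X,T)$, $\theta>0$ and $m\geq1$, and let $g:X\to[0,1]^q$ be continuous. There are an integer $L$ and a cover $\cU$ of $X$ with the following property.

Let $E,F$ be closed sets with $T^jE\cap F=\emptyset$ for $|j|\leq16L$. Let $\Psi$ be subordinate to $\cU$, and suppose that for some $\ell_0\geq1$
\begin{equation}\label{eq:hyp}
\sum_{j=0}^{\ell_0-1}\kappa_\Psi(T^jx)\leq\rho\ell_0\quad\text{whenever }x,Tx,\dots,T^{\ell_0-1}x\notin F .
\end{equation}
Put $\ell=\ell_0L$. Then for every $R\geq1$ there is a continuous $\xi:X\to[0,1]^q$ with $\norm{\xi(x)-g(x)}\leq3/m$ for all $x$, and
\begin{equation}\label{eq:sparse}
\sum_{j=0}^{\ell-1}\nu_m(\xi(T^jx))\leq(\rho+\theta)\ell\qquad\Bigl(x\in\bigcup_{|i|\leq R}T^iE\Bigr).
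\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the constants.} Apply Lemma \ref{lem:block} with $Z=X$ and some $N\geq2/\theta$ to get $G$. Choose $0<\eta\leq1/m$ such that $h_m\leq\rho N$ on the $\eta$-neighbourhood of $G(X)$. Choose $\cU$ so that on each member $g$ oscillates by less than $1/m$ and $G$ by less than $\eta/2$. Choose $L\geq\max\{4,\,108Nq/\theta\}$.

Now let $E,F,\Psi,\ell_0,R$ be given. Write $\kappa=\kappa_\Psi$ and pick $x_a\in\supp\psi_a$.

\emph{Step 2: two approximations, and a path between them.} Put
\[
y(x)=\sum_a\psi_a(x)g(x_a)+v_0,\qquad G_1(x)=\sum_a\psi_a(x)G(x_a),
\]
where $\norm{v_0}<1/m$ is chosen by \eqref{eq:gp} so that $h_m\circ y\leq\kappa$. For $0\leq t\leq1$ define
\[
Y(x,t)=(1-t)\bigl(y(T^rx)\bigr)_{0\leq r<N}+t\bigl(G_1(x)+v\bigr).
\]
We choose $v\in(\R^q)^N$ with $\norm v<\eta/2$ as follows.

Apart from the term $tv$, the vector $Y(x,t)$ is a polynomial function of $t$ and of $(\Psi(T^rx))_{0\leq r<N}$. The latter point lies in a product of faces of a simplex, of total dimension $\sum_{r<N}\kappa(T^rx)$. There are finitely many such products. Apply Lemma \ref{lem:gp}(1) to each of them multiplied by $(0,1]$, with $c=t$. For almost every $v$ we get
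\begin{equation}\label{eq:soft}
h_m(Y(x,t))\leq1+\sum_{r=0}^{N-1}\kappa(T^rx)
\end{equation}
for all $x$ and all $0<t\leq1$. Fix such a $v$. For $t=0$ the inequality \eqref{eq:soft} follows from $h_m\circ y\leq\kappa$. Since $Y(x,1)$ is within $\eta$ of $G(x)$, we also have
\begin{equation}\label{eq:hard}
h_m(Y(x,1))\leq\rho N .
\end{equation}
Finally, $\norm{Y(x,t)_r-g(T^rx)}\leq2/m$ for all $x,t,r$.

\emph{Step 3: the construction.} Let $F'$ be a closed neighbourhood of $F$ with $T^jE\cap F'=\emptyset$ for $|j|\leq16L$. Let $w_0:X\to[0,1]$ be continuous, equal to $1$ on $F$ and to $0$ off $F'$. Put
\[
w(x)=\max_{|j|\leq\ell}w_0(T^jx),\qquad H(x)=Y(x,w(x)).
\]
Apply Lemma \ref{lem:tower} to $E$, $F'$, $H$ and $R'=R+\ell+L+N$. By (i), the resulting map $g'$ is within $2/m$ of $g$. Also by (i), $g'(x)=y(x)$ if $w(T^{-r}x)=0$ for $0\leq r<N$.

\emph{Step 4: the count.} Let $x\in\bigcup_{|i|\leq R}T^iE$. Divide $[0,\ell)$ into $\ell/L$ intervals $J$ of length $L$. Call $J$ \emph{active} if $w(T^{j-r}x)>0$ for some $j\in J$ and $0\leq r<N$. If $J$ is active, then $T^jx\in W(E,F',R')$ for all $j\in J$, so Lemma \ref{lem:tower}(ii) provides blocks in $J$. If $J$ is not active, then $h_m(g'(T^jx))\leq\kappa(T^jx)$ for $j\in J$.

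Consider $S=\sum_{j=0}^{\ell-1}h_m(g'(T^jx))$. The times of active intervals that lie outside the blocks contribute at most $54Nq\ell/L\leq\theta\ell/2$ to $S$.

Suppose first that $T^jx\in F$ for some $j\in[0,\ell)$. Then $w(T^ax)=1$ for all $a\in[0,\ell)$, and every $J$ is active. By \eqref{eq:hard} each block contributes at most $\rho N$. So $S\leq\rho\ell+\theta\ell/2$.

Suppose instead that the segment avoids $F$. There are at most $\ell/N$ blocks. Using \eqref{eq:soft} on the blocks and then \eqref{eq:hyp}, we get
\[
S\leq\sum_{j=0}^{\ell-1}\kappa(T^jx)+\frac\ell N+\frac{\theta\ell}2\leq(\rho+\theta)\ell .
\]

So $S\leq(\rho+\theta)\ell$ in both cases. Apply Lemma \ref{lem:gp}(2) to the map $x\mapsto(g'(T^jx))_{0\leq j<\ell}$ on the compact set $\bigcup_{|i|\leq R}T^iE$, and put $\xi=s\circ g'$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:dense}}

The pairs in question form a compact set, so the condition is open. To prove density, fix $f_0\in C_\varphi$ and $\delta>0$. Choose $\rho$ and $\theta>0$ with
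\[
\max\{\mdim(X,T),\ \ddim(X\setminus A)\}<\rho<\rho+\theta<D/2 .
\]
Choose a continuous $g:X\to[0,1]^q$ whose first $D$ coordinates form $f_0$ and which separates all pairs at distance at least $\varepsilon$. Choose $m\geq6/\delta$ so large that
\begin{equation}\label{eq:gap}
d_X(x,y)\geq\varepsilon\ \Longrightarrow\ \norm{g(x)-g(y)}\geq7/m .
\end{equation}
Let $L$ and $\cU$ be given by Proposition \ref{prop:sparse}.

Put $E=K$. The compact set $\bigcup_{|j|\leq16L}T^jK$ misses $A$, so it misses some closed neighbourhood $F$ of $A$. The set
\[
Z=\{x\mid T^jx\notin\operatorname{int}F\text{ for all }j\in\Z\}
\]
is empty or is a subsystem disjoint from $A$. By Lemma \ref{lem:partition}(1) there is $\Psi$ subordinate to $\cU$ with $\int\kappa_\Psi\,d\mu<\rho$ for every invariant $\mu$ carried by $Z$. Lemma \ref{lem:partition}(2), with $O=\operatorname{int}F$, gives \eqref{eq:hyp}. Put $\ell=\ell_0L$ and $\Xi=\Xi(q,m,\ell,\rho+\theta)$.

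Let $\pi(z)$ consist of the first $D$ coordinates of $z_0$. By Lemma \ref{lem:model} and Theorem \ref{thm:shi}, there is a continuous $\Phi:\Xi\to[0,1]^D$ within $\delta/2$ of $\pi$ such that $I_\Phi$ is injective. By Tietze's theorem we may extend $\Phi$ to a map $([0,1]^q)^{\Z}\to[0,1]^D$ that is still within $\delta/2$ of $\pi$.

There is $R$ with the following property. Suppose that $z,z'\in([0,1]^q)^{\Z}$ satisfy the inequalities defining $\Xi$ for $|a|\leq R$, and that $\norm{z_0-z'_0}\geq1/m$. Then $\Phi(\sigma^jz)\neq\Phi(\sigma^jz')$ for some $|j|\leq R$. Indeed, a limit of counterexamples as $R\to\infty$ would be a pair of distinct points of $\Xi$ with the same image under $I_\Phi$.

Take $\xi$ from Proposition \ref{prop:sparse} for this $R$. Let $\chi:X\to[0,1]$ be continuous, equal to $0$ on $A$ and to $1$ on $\bigcup_{|j|\leq R}T^jK$. Define
\[
f=\chi\cdot(\Phi\circ I_\xi)+(1-\chi)f_0 .
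\]
Then $f\in C_\varphi$, and $f$ is within $\delta/2+3/m\leq\delta$ of $f_0$.

Let $x,y\in K$ with $d_X(x,y)\geq\varepsilon$, and put $z=I_\xi(x)$ and $z'=I_\xi(y)$. By \eqref{eq:sparse} these sequences satisfy the required inequalities for $|a|\leq R$. By \eqref{eq:gap} we have $\norm{z_0-z'_0}\geq1/m$. So for some $|j|\leq R$,
\[
f(T^jx)=\Phi(\sigma^jz)\neq\Phi(\sigma^jz')=f(T^jy).
\]
\qed

\subsection{Avoiding the image of $A$}

We now prove the second assertion of Theorem \ref{thm:main}. Put $B=I_\varphi(A)$. It is enough to show that $I_f(X\setminus A)$ misses $B$ for all $f$ in a comeagre set.

\emph{Case (a).} Suppose that $I_f$ is injective on $X\setminus P_N$, and let $x\notin P_N$. For $1\leq k\leq N$ the points $x$ and $T^kx$ are distinct and lie outside $P_N$. So $\sigma^kI_f(x)\neq I_f(x)$. But every point of $B$ has period at most $N$.

\emph{Case (c).} For a compact $K\subset X\setminus A$, the maps in $C_\varphi$ whose last coordinate is positive on $K$ form an open dense set. Hence for a comeagre set of $f$ the last coordinate is positive on $X\setminus A$, and then $I_f(X\setminus A)$ misses $B$.

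\emph{Case (b).} Let $K\subset X\setminus M$ be compact. The condition $I_f(K)\cap B=\emptyset$ is open, and we must show that it is dense. Fix $f_0\in C_\varphi$ and $m\geq1$. We shall write a word forbidden in $B$ along every orbit through $K$.

Let $B_n\subset([0,1]^D)^n$ be the set of words of length $n$ that occur in $B$. A \emph{grid cube} is a product of closed intervals between consecutive points of $\Lambda_m$, one for each coordinate. There is $N_0$ such that $B_{N_0}$ contains no grid cube. Otherwise, centring longer and longer cubes at time $0$ and passing to a limit, we would find in $B$ an infinite product of $D$-dimensional cubes of side $1/m$. This would force $\mdim(B,\sigma)\geq D$ \cite[Section 3]{LW}, whereas $B$ is conjugate to $M$.

So each \emph{grid word}, that is, each element of $\Lambda_m^{DN_0}$, is within $1/m$ of a word outside $B_{N_0}$. By Tietze's theorem there is a continuous self-map $\Theta$ of $([0,1]^D)^{N_0}$, within $1/m$ of the identity, that sends every grid word outside $B_{N_0}$.

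Apply Lemma \ref{lem:block} to $Z=M$, $g=f_0$ and $\rho=1/(2N_0)$, with $N=kN_0$ large. We get $G$ with $h_m\circ G\leq k/2$ on $M$, and hence on a closed neighbourhood $V$ of $M$. Let $s$ be given by Lemma \ref{lem:gp}(2) for $G|_V$. Define $H(x)$ by cutting $s(G(x))$ into $k$ consecutive words of length $N_0$ and applying $\Theta$ to each. For $x\in V$ at least one of these $k$ words is a grid word. Therefore
\[
H(V)\cap B_N=\emptyset,\qquad\norm{H(x)_r-f_0(T^rx)}\leq3/m\quad(x\in X,\ 0\leq r<N).
\]

Put $L=54N$. Choose a closed neighbourhood $F$ of $M$ such that $T^jF\subset V$ for $0\leq j<L$ and $T^jK\cap F=\emptyset$ for $|j|\leq16L$. Every orbit closure contains a minimal subsystem. By compactness there is $R_0$ such that every point visits $F$ at some time in $[-R_0,R_0]$. Apply Lemma \ref{lem:tower} to $K$, $F$, $H$ and $R=R_0+L$ to get $g':X\to[0,1]^D$. Put $f=\chi g'+(1-\chi)f_0$, where $\chi:X\to[0,1]$ is continuous, equal to $0$ on $M$ and to $1$ on $\bigcup_{|j|\leq R}T^jK$. Then $f\in C_\varphi$, and $f$ is within $3/m$ of $f_0$.

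Let $x\in K$, and choose $|i|\leq R_0$ with $T^ix\in F$. The interval $J=[i,i+L)$ satisfies the hypothesis of Lemma \ref{lem:tower}(ii). Since $L=54N$, it contains a block $[a,a+N)$. We have $T^ax\in V$, so
\[
(f(T^{a+r}x))_{0\leq r<N}=H(T^ax)\notin B_N .
\]
Thus $I_f(x)\notin B$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:formula}}

The left side is at least the right side by the facts recalled in Section \ref{sec:prelim}. For the converse we use Proposition \ref{prop:sparse} with the positions of $E$ and $F$ exchanged.

Let $\rho>\max\{\mdim(X,T),\ddim(M,T)\}$, and let $\theta,\varepsilon>0$. Choose a continuous $g:X\to[0,1]^q$ and $m$ such that
\begin{equation}\label{eq:fine}
\norm{g(x)-g(y)}\leq8/m\ \Longrightarrow\ d_X(x,y)<\varepsilon .
\end{equation}
Let $L$ and $\cU$ be given by Proposition \ref{prop:sparse}. Apply both parts of Lemma \ref{lem:partition}, with $Z=M$ and $O=X\setminus M$. We get $\Psi$ subordinate to $\cU$ and $\ell_0$ such that the open set
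\[
V=\Bigl\{x\ \Big|\ \sum_{j=0}^{\ell_0-1}\kappa_\Psi(T^jx)<\rho\ell_0\Bigr\}
\]
contains $M$. Then \eqref{eq:hyp} holds with $F=X\setminus V$.

Let $E$ be a closed neighbourhood of $M$ with $T^jE\subset V$ for $|j|\leq16L$. Every orbit meets the interior of $E$, so $X=\bigcup_{|i|\leq R}T^iE$ for some $R$. For this $R$, the map $\xi$ of Proposition \ref{prop:sparse} satisfies \eqref{eq:sparse} at every point of $X$. Hence $\int\nu_m\circ\xi\,d\mu\leq\rho+\theta$ for every invariant $\mu$. By \eqref{eq:fine}, condition (i) of Lemma \ref{lem:criterion} holds as well. So $\ddim(X,T)\leq\rho+\theta$, and the theorem follows. \qed

\medskip

It remains to prove the estimate used in Corollary \ref{cor:periodic}. The argument is the usual general position argument of Jaworski's type.

\begin{lemma}\label{lem:finite}
If $\dim X\leq d$ and $P_N=\emptyset$, then $\ddim(X,T)\leq d/(N+1)$.
\end{lemma}

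\begin{proof}
Given $\varepsilon$, choose $g$ and $m$ as in \eqref{eq:fine}. Cover $X$ by finitely many closed sets $K$ such that $K,TK,\dots,T^NK$ are pairwise disjoint. For each such $K$ consider the maps $g'\in C(X,\R^q)$ with
\begin{equation}\label{eq:finite}
\sum_{j=0}^Nh_m(g'(T^jx))\leq d\qquad(x\in K).
\end{equation}
They form an open set. This set is also dense. Indeed, $K$ has arbitrarily fine covers of order at most $d$. So by \eqref{eq:gp} any map $K\to(\R^q)^{N+1}$ can be approximated by one with $h_m\leq d$. Since the sets $T^jK$ are disjoint, Tietze's theorem realizes a small change of the map $x\mapsto(g'(T^jx))_{0\leq j\leq N}$ on $K$ by a small change of $g'$.

Thus some $g'$ within $1/m$ of $g$ satisfies \eqref{eq:finite} for all $x\in X$. Round it by Lemma \ref{lem:gp}(2). The resulting $\xi$ is within $2/m$ of $g$ and has $\int\nu_m\circ\xi\,d\mu\leq d/(N+1)$ for every invariant $\mu$. Now apply Lemma \ref{lem:criterion}.
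\end{proof}

\section{Proof of Proposition \ref{prop:optimal}}

We adapt the example of Lindenstrauss and Tsukamoto \cite{LT14}, replacing minimality by long gaps. Let $Y$ be the union of three unit segments with a common endpoint $o$, with its path metric. Give $Y^n$ the maximum metric. We use the following result (\cite[Proposition 2.5]{LT14}; see also \cite[Lemma 4.1]{GT14}).

\begin{lemma}\label{lem:triod}
Let $0<\varepsilon<1$. There is no continuous map $Y^n\to\R^{2n-1}$ all of whose fibres have diameter less than $\varepsilon$.
\end{lemma}

Define binary words by $w_0=11$ and $w_{n+1}=w_nw_n0^{n+1}$. The length $b_n$ of $w_n$ and its number $c_n$ of ones are
\[
b_n=2^{n+2}-n-2,\qquad c_n=2^{n+1}.
\]
Let $\omega\in\{0,1\}^{\Z}$ vanish at negative times and begin at time $0$ with every $w_n$. Let $\Omega$ be its orbit closure, and put $\mathbf o=(o,\dots,o)\in Y^D$. Let $X\subset(Y^D)^{\Z}$ consist of the sequences $x$ for which some $\omega'\in\Omega$ satisfies
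\[
\omega'_j=0\ \Longrightarrow\ x_j=\mathbf o\qquad(j\in\Z).
\]
This is a closed shift invariant set. Let $T$ be the shift on it.

For each $n$, the sequence $\omega$ is a concatenation of copies of $w_n$ and zeros, and $w_n$ ends with $n$ zeros. So every sufficiently long window of $\omega$ contains $n$ consecutive zeros. Hence every orbit closure in $X$ contains the constant sequence $\mathbf o$, and $M$ is this one point.

The same decomposition shows that the ones in $\omega$ have upper Banach density at most $\lim_nc_n/b_n=1/2$. The projection of $X$ to a window of length $N$ is therefore a polyhedron of dimension at most $DN/2+o(N)$. So $\mdim(X,T)\leq D/2$.

Suppose that $I_f$ embeds $X$ in $\cS_D$. By compactness there is $L$ such that $x_0$ and $y_0$ are at distance less than $1/2$ whenever $f(T^jx)=f(T^jy)$ for $|j|\leq L$. Consider the sequences that are arbitrary at the times $j\in[0,b_n)$ with $\omega_j=1$ and equal to $\mathbf o$ at all other times. They form a copy of $Y^{Dc_n}$ in $X$. On this copy the map
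\[
x\mapsto(f(T^jx))_{-L\leq j<b_n+L}\in\R^{D(b_n+2L)}
\]
has fibres of diameter at most $1/2$. Lemma \ref{lem:triod} gives $2Dc_n\leq D(b_n+2L)$, that is, $n+2\leq2L$. This is false for large $n$. So $X$ does not embed in $\cS_D$.

Finally, $M$ is a point and embeds in $\cS_D$. Corollary \ref{cor:centre} therefore excludes $\mdim(X,T)<D/2$, and so $\mdim(X,T)=D/2$. \qed

\end{document}
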